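\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bz}{\mathbf z}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem*{nb}{Remark}

\title{\bf Pyramid-shaped blow-up for the semilinear wave equation: a correction and a short proof}
\author{Claude}
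\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the focusing wave equation in the plane with a subconformal power nonlinearity. A theorem of Merle and Zaag asserts the existence of a solution, odd across the bisectrices of the axes, whose blow-up surface is nearly a pyramid with an isolated characteristic point at its apex. We show that this theorem is false as stated: if a blow-up solution is odd across a line, every point of that line is characteristic. We then prove a corrected theorem. The pyramid, the expansion of the blow-up time and the four solitons at the apex are as originally stated. The edges are characteristic and carry two separating solitons, and the slope of the faces obeys a different law near the edges. The proof follows a single soliton in a quarter of the plane.
\end{abstract}

\section{Introduction}

This paper concerns the equation
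\begin{equation}\label{equ}
\partial_t^2u=\Delta u+f(u),\qquad f(u)=|u|^{p-1}u,\qquad 1<p<5,
\end{equation}
with $x\in\R^2$ and data in $H^1\times L^2$ at $t=0$. If $u$ is not global, its maximal domain of influence is $D=\{0\le t<T(x)\}$, where $T$ is $1$-Lipschitz. The graph of $T$ is the blow-up surface. A point $x$ is non-characteristic if, for some $k<1$,
\[
T(\xi)\ge T(x)-k|\xi-x|\quad\mbox{for all $\xi$ near $x$}.
\]
We write $\cR$ for the set of such points and $\cS$ for its complement.

\medskip

In one space dimension, the work of Merle and Zaag \cite{MZ07,MZ12a,MZ12b} gives a full description. The solution converges to one soliton at non-characteristic points. Characteristic points are isolated, and each carries several solitons of alternating signs. C\^ote and Zaag \cite{CZ13} constructed examples with any number of solitons.

In higher dimensions, the blow-up rate is known \cite{MZ03,MZ05}, and so is the dynamics near one explicit soliton \cite{MZ16,MZ15}. The pyramid of Merle and Zaag \cite{MZ18} was proposed as the first example of an isolated characteristic point. It is also presented in \cite{MZ17} and in the recent survey \cite[Theorem 3.7]{Z26}. We know of no other proof of that result, and of no correction.

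\medskip

Our aim was a simpler proof of the main theorem of \cite{MZ18}. \emph{That theorem cannot be proved at full strength, because some of its assertions are false.} We prove this first. We then give a short proof of a corrected statement, using no result from \cite{MZ18}.

\medskip

The statements require some notation. Put
\[
\beta=\frac2{p-1},\qquad \gamma=\frac1\beta=\frac{p-1}2,\qquad \alpha=\beta-\frac12>0 .
\]
For $0<T_0\le T(x)$, the similarity variables with vertex $(x,T_0)$ are given by
\[
w(y,s)=e^{-\beta s}u(x+e^{-s}y,\,T_0-e^{-s}),\qquad y\in B=\{|y|<1\},\quad s\ge-\log T_0 .
\]
We write $w=w_x$ when $T_0=T(x)$. With $\rho=(1-|y|^2)^\alpha$ and $\mathcal Lw=\rho^{-1}\dv(\rho\nabla w-\rho(y\cdot\nabla w)y)$, we have
\begin{equation}\label{eqw}
w_{ss}+(2\beta+1)w_s+2y\cdot\nabla w_s-\mathcal Lw+\beta(\beta+1)w=f(w).
\end{equation}
The energy space $\cH$ is defined by
\[
\|(w,w_s)\|_{\cH}^2=\int_B\left(w^2+|\nabla w|^2-(y\cdot\nabla w)^2+w_s^2\right)\rho\,dy .
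\]
The solitons are the stationary solutions
\[
\kappa(d,y)=\kappa_0\frac{(1-|d|^2)^{\beta/2}}{(1+d\cdot y)^\beta},\qquad |d|<1,\quad \kappa_0^{p-1}=\beta(\beta+1).
\]
Finally, $\cB=\{|x_1|=|x_2|\}$ is the union of the bisectrices, and for small $x$ with $0\le x_2<x_1$ we set
\begin{equation}\label{defL}
l=|\log x_1|,\qquad L=|\log(x_1-x_2)|,\qquad \Lambda=l+\frac{L-l}{2-2^{-\beta}} .
\end{equation}

Our first result is the obstruction.

\begin{thm}[Solutions which are odd across a line]\label{thodd}$ $\\
(i) A stationary solution of \eqref{eqw} in $\cH$ which is odd across a diameter of $B$ is zero.\\
(ii) If a blow-up solution of \eqref{equ} is odd across a line, then every point of that line is characteristic.
\end{thm}

\begin{nb}
Theorem 1 of \cite{MZ18} asserts the existence of a solution which is odd across $\cB$ and has, among others, the following three properties. Each of them contradicts Theorem \ref{thodd}.\\
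- Its part (A) says that $\cS\cap B(0,\delta)=\{0\}$. This is excluded by (ii).\\
- Its part (B) gives \eqref{expgrad} below with $l$ in place of $\Lambda$, for all $0\le x_2<x_1\le\delta$. Then $T$ would have a Lipschitz constant less than $1$ near each small point of $\cB\setminus\{0\}$. This is also excluded by (ii).\\
- Its part (C)(iii) says that, for small $x\in\cB\setminus\{0\}$, a sequence $w_x(s_n)$ converges to a genuinely two-dimensional stationary solution. Such a limit is odd, so it is zero by (i).
\end{nb}

The corrected statement is the following.

\begin{thm}[A pyramid with characteristic edges]\label{thmain}
There is a constant $\bar c=\bar c(p)>0$ with the following property. Define
\[
\bar d(s)=-\tanh\bar\zeta(s),\qquad e^{2\beta\bar\zeta(s)}=2\beta\bar c\,s,\qquad C_0=2(2\beta\bar c)^{-\gamma},
\]
so that $1+\bar d(s)\sim C_0s^{-\gamma}$. There exist $\delta>0$ and a blow-up solution of \eqref{equ} with data in $C_c^\infty$, even across the axes and odd across the bisectrices, such that:\\
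{\bf (A) (Characteristic points)}. $\cS\cap B(0,\delta)=\cB\cap B(0,\delta)$.\\
{\bf (B) (Shape of the blow-up surface)}. $T$ is symmetric across the axes and the bisectrices, and is $C^1$ in $B(0,\delta)\setminus\cB$. As $x\to0$ with $0\le x_2<x_1$,
\begin{align}
T(x)&=T(0)-x_1(1-C_0l^{-\gamma})+o(x_1l^{-\gamma})+o(x_2l^{-\gamma/2}),\label{expT}\\
\nabla T(x)&=-(1-C_0\Lambda^{-\gamma})e_1+o(l^{-\gamma})e_1+o(l^{-\gamma/2})e_2,\label{expgrad}\\
1-|\nabla T(x)|&\sim C_0\Lambda^{-\gamma}.\label{expslope}
\end{align}
{\bf (C) (Behavior in similarity variables)}. Let $|x|<\delta$ and $0\le x_2\le x_1$. Then $\|(w_x-W,\partial_sw_x)\|_{\cH}\to0$ as $s\to\infty$, where:\\
(i) if $x=0$, then $W=\kappa(\bar d(s)e_1)+\kappa(-\bar d(s)e_1)-\kappa(\bar d(s)e_2)-\kappa(-\bar d(s)e_2)$;\\
(ii) if $x_2<x_1$, then $W=\kappa(\nabla T(x))$;\\
(iii) if $x_2=x_1>0$, then $W=\kappa((d_1,d_2))-\kappa((d_2,d_1))$, where $d=d(s)$ makes an angle at most $\frac1{10}$ with $-e_1$, and $1-|d(s)|$ is comparable to $s^{-\gamma}$.
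\end{thm}

\begin{nb}
The expansion \eqref{expT} and item (C)(i) are those of \cite{MZ18}. So are \eqref{expgrad} and the rate \eqref{expslope} wherever $L\sim l$, for instance in any sector $x_2\le cx_1$ with $c<1$. As in the proofs of \cite{MZ18}, the regularity of $T$ is obtained near the origin, and the profile in (C)(ii) has parameter $\nabla T(x)$, which we do not claim to be parallel to $e_1$. We do not decide whether some other solution has an isolated characteristic point.
\end{nb}

\begin{nb}
The discrepancy appears to come from Section 3.3.3 of \cite{MZ18} (arXiv version). There, the parameter of the last two solitons of $w_x$ essentially stops moving at time $s\approx l$. In fact these two solitons keep repelling each other until time $s\approx L$, which is much later when $x$ is very close to $\cB$. This produces the second term of $\Lambda$.
\end{nb}

\begin{nb}
The simplification comes from restricting $u$ to the sector $\Omega=\{|x_2|<x_1\}$, where it solves a Dirichlet problem and contains only one soliton. The energy in $\Omega$ decreases. It starts at most slightly above the energy of a soliton, and at a non-characteristic point it cannot fall below that level. Hence the total dissipation is small, and the soliton persists for all time. This replaces the topological shooting argument, the modulation of the unstable mode, the multi-soliton coercivity estimate and the analysis of the successive losses of solitons in \cite{MZ18}. The edges and the apex are reached by passing to the limit from the faces.
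\end{nb}

\begin{nb}
Several ideas are borrowed. The four-soliton data, the explicit solutions and the use of cones touching the surface from below are due to Merle and Zaag \cite{MZ12b,MZ15,MZ18}. Theorem \ref{thodd}(i) is a hyperbolic version of the half-space theorem of Esteban and Lions \cite{EL}. The sign of the boundary flux in Lemma \ref{lemE} is the one found by Morawetz \cite{Mo} for star-shaped obstacles. Combining dissipation with a virial-type quantity is classical for damped equations; see Haraux and Jendoubi \cite{HJ}. The repulsion of opposite solitons for the damped Klein--Gordon equation is studied in \cite{CMYZ,IN}. Hyperbolic coordinates in a light cone and the method of images are standard.
\end{nb}

The rest of the paper has three sections and an appendix:\\
- Section \ref{secodd} rewrites \eqref{eqw} on the hyperbolic plane, lists the results we quote, and proves Theorem \ref{thodd}.\\
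- Section \ref{secdyn} describes the motion of one soliton in the sector.\\
- Section \ref{secgeo} constructs the solution and proves Theorem \ref{thmain}.\\
- Appendix \ref{app} contains elementary estimates on explicit functions.

Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on $p$.

\section{Points on a line of antisymmetry}\label{secodd}

\subsection{The equation on the hyperbolic plane}

For $b=(b_0,\mathbf b)$ and $b'=(b_0',\mathbf b')$ in $\R^{1+2}$, let $[b,b']=b_0b_0'-\mathbf b\cdot\mathbf b'$. The hyperbolic plane is $\HH=\{[\omega,\omega]=1,\ \omega_0>0\}$, with origin $\mathbf o=(1,0,0)$ and $[\omega,z]=\cosh\dist(\omega,z)$. We identify $\HH$ with $B$ by $y=\boldsymbol\omega/\omega_0$. Then $\omega_0=(1-|y|^2)^{-1/2}$, and the area element is $d\omega=\omega_0^3dy$.

Set $v=\omega_0^{-\beta}w$. With the gradient and the Laplacian of $\HH$, equation \eqref{eqw} becomes
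\begin{equation}\label{eqv}
\omega_0^{-2}v_{ss}+(2\alpha+\cT)v_s+\cA v=f(v),
\end{equation}
where
\[
\cA=-\Delta+\beta(\beta-1),\qquad \cT=2\nabla\log\omega_0\cdot\nabla+\Delta\log\omega_0 .
\]
Indeed, in the polar coordinates of the light cone, \eqref{equ} reads $v_{\sigma\sigma}+2\alpha v_\sigma+\cA v=f(v)$, and $\sigma=s+\log\omega_0$. The operator $\cT$ is skew-symmetric, has bounded coefficients, and commutes with the isometries fixing $\mathbf o$.

We write $\la\cdot,\cdot\ra$ and $|\cdot|_2$ for the product and the norm of $L^2(\HH)$, and $\|\cdot\|$ for the norm of $H^1(\HH)$. Recall that $H^1(\HH)\subset L^k(\HH)$ for $2\le k<\infty$. Let $a$ be the bilinear form of $\cA$. Since $-\Delta\ge\frac14$ and $\beta(\beta-1)+\frac14=\alpha^2$, we have $a(v,v)\simeq\|v\|^2$. A direct computation, with the Hardy inequality of \cite{MZ03}, gives
\[
a(v,v)=\int_B\left(|\nabla w|^2-(y\cdot\nabla w)^2+\beta(\beta+1)w^2\right)\rho\,dy .
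\]
Hence $\|(w,w_s)\|_{\cH}\simeq\|v\|+|\omega_0^{-1}v_s|_2$. The Lyapunov functional of Antonini and Merle \cite{AM} and its dissipation become
\begin{equation}\label{defE}
E=\frac12|\omega_0^{-1}v_s|_2^2+\frac12a(v,v)-\frac1{p+1}\int|v|^{p+1},\qquad \frac{dE}{ds}=-2\alpha|v_s|_2^2 .
\end{equation}

For a future timelike vector $b$, we have $\Delta[\omega,b]=2[\omega,b]$ and $|\nabla[\omega,b]|^2=[\omega,b]^2-[b,b]$. Therefore
\begin{equation}\label{Ab}
\cA\big(\kappa_0[\omega,b]^{-\beta}\big)=[b,b]\,\big(\kappa_0[\omega,b]^{-\beta}\big)^p .
\end{equation}
The soliton $\kappa(d)$ corresponds to
\[
Q_z=\kappa_0[\omega,z]^{-\beta},\qquad z=(z_0,\bz)\in\HH,\quad d=-\bz/z_0 .
\]
Put $A=a(Q_z,Q_z)=\int Q_z^{p+1}$. All solitons have energy $E_0=(\frac12-\frac1{p+1})A$.

For a unit tangent vector $\tau$ at $z$, the derivative of $Q_z$ with respect to $z$ along $\tau$ is
\[
\varphi_\tau=\psi_\tau Q_z,\qquad \psi_\tau=-\beta[\omega,\tau]/[\omega,z].
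\]
The function $\psi_\tau$ and its derivatives are bounded. Let $a_z(q,q')=a(q,q')-p\int Q_z^{p-1}qq'$. Then $a_z(\varphi_\tau,\cdot)=0$, and for $q\in H^1(\HH)$,
\begin{equation}\label{coer}
a_z(q,q-2\lambda Q_z)\ge c\|q\|^2-C\max_{\tau}a(q,\varphi_\tau)^2,\qquad\mbox{where }\lambda=\la q,Q_z^p\ra/A .
\end{equation}
To see this, move $z$ to $\mathbf o$ by an isometry. The operator $\mathcal L=\Delta-(y\cdot\nabla)^2-(2\beta+1)y\cdot\nabla$ is symmetric in $L^2_\rho$, and acts as $-k(k+2\beta+1)$ on the orthogonal polynomials of degree $k$. These are complete, so the eigenvalues of $\cA$ relative to the weight $Q_z^{p-1}$ are $\frac{(k+\beta)(k+\beta+1)}{\beta(\beta+1)}$. For $k=0$ the eigenvalue is $1$, with eigenfunction $Q_z$. For $k=1$ it is $p$, with eigenfunctions $\varphi_\tau$. The others exceed $p$. Subtracting $2\lambda Q_z$ reverses the only negative component, which gives \eqref{coer}.

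\subsection{Results taken from the literature}

The first three results hold for any blow-up solution of \eqref{equ}.

\medskip\noindent
{\bf (R1)} \cite[Theorem 1.6]{MZ05}. If $x\in\cR$, then $(w_x,\partial_sw_x)$ is bounded in $H^1\times L^2(B)$ for large $s$.

\medskip\noindent
{\bf (R2)} \cite[Corollary 3.2]{MZ16}. If $x\in\cR$, then $\inf_s\|(w_x,\partial_sw_x)\|_{\cH}>0$.

\medskip\noindent
{\bf (R3)} \cite[Theorem 1]{MZ15}. If $x\in\cR$ and $(w_x,\partial_sw_x)\to(\kappa(d),0)$ in $\cH$, then $T$ is $C^1$ near $x$ and $\nabla T(x)=d$.

\medskip\noindent
{\bf (R4)} \cite[Theorem 1.3]{CR}. On the half-plane $\{\xi_2>0\}$ with the weight $\xi_2^{2\beta}$, the function $(1+|\xi|^2)^{-\beta}$ minimizes the quotient $\|\nabla h\|_{L^2}/\|h\|_{L^{2+2/\beta}}$.

\medskip

Note that $2+2/\beta=p+1$. In the half-plane model of $\HH$, the substitution $v=\xi_2^\beta h$ turns $a(v,v)$ and $\int|v|^{p+1}$ into the weighted integrals of (R4), and turns a soliton into a multiple of the minimizer. So $Q_z$ minimizes $a(v,v)/\|v\|_{L^{p+1}}^2$. Any stationary solution satisfies $a(v,v)=\int|v|^{p+1}$. Hence \emph{every nonzero stationary solution has energy at least $E_0$.}

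\begin{lem}[Limits at non-characteristic points]\label{lemnc}
If $x\in\cR$, then $w_x(s_n)$ converges in $L^{p+1}(B)$ to a nonzero stationary solution in $\cH$, for some $s_n\to\infty$. Moreover, $E(w_x(s))\ge E_0$ for all $s$.
\end{lem}

\begin{proof}
By (R1) and \eqref{defE}, $\int^\infty|v_s|_2^2ds<\infty$. Choose $s_n\to\infty$ such that $w_x(s_n)$ converges weakly in $H^1(B)$ to some $w^*$. We have $\sup_{0\le s\le1}|v(s_n+s)-v(s_n)|_2\to0$, and the embedding $H^1(B)\subset L^{p+1}(B)$ is compact. So $w_x(s_n+s)\to w^*$ in $L^{p+1}(B)$, uniformly for $s\in[0,1]$. Thus $w^*$ is stationary. By monotonicity and lower semicontinuity, $E(w_x(s))\ge E(w^*)$ for all $s$.

It remains to show that $w^*\ne0$. Multiply \eqref{eqv} by $\chi(s-s_n)v$, where $0\le\chi\in C_c^\infty(0,1)$ and $\chi\not\equiv0$. After integration by parts, the terms containing $v_s$ tend to zero. Hence
\[
\int\chi(s-s_n)\Big(a(v,v)-\int|v|^{p+1}\Big)ds\to0 .
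\]
If $w^*=0$, then $\int\chi(s-s_n)(\|v\|^2+|v_s|_2^2)ds\to0$, which contradicts (R2).
\end{proof}

\subsection{Proof of Theorem \ref{thodd}}

(i) Let $V\in H^1(\HH)$ solve $\cA V=f(V)$. After a rotation, assume that $V$ is odd across the geodesic $\{\omega_1=0\}$. By elliptic regularity, $V$ is $C^1$. So $W=V1_{\{\omega_1>0\}}$ is locally Lipschitz and belongs to $H^1(\HH)$.

For $0<t<1$, let $W_t$ be the image of $W$ under the Lorentz boost which maps $\{\omega_1>0\}$ onto $\{\omega_1>\omega_0\tanh t\}$. Put $h=W_t-W$. Since $h\in H^1_0(\{\omega_1>0\})$, we have $a(W,h)=\int f(W)h$. Boosts are isometries, so $W$ and $W_t$ have the same $a$-norm and the same $L^{p+1}$ norm. Therefore
\[
\frac12a(h,h)=\int\Big(\frac{|W+h|^{p+1}-|W|^{p+1}}{p+1}-f(W)h\Big)\le C\int(|W|+|W_t|)^{p-1}h^2 .
\]
Fix a large ball in $\HH$. By the H\"older and Sobolev inequalities, its exterior contributes at most $\frac14a(h,h)$ to the right-hand side, uniformly in $t$. Inside the ball, $|h|\le C_Vt$. Hence $\|h\|^2\le C_Vt^2$.

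On the strip $\{0<\omega_1<\omega_0\tanh t\}$ we have $h=-V$. If $\nabla V$ were nonzero at some point of the geodesic, this would give $\|h\|^2\ge ct$ for small $t$, a contradiction. So $V$ and $\nabla V$ both vanish on the geodesic, and $W$ solves $\cA W=f(W)$ on all of $\HH$. Now $|\Delta W|\le C|W|$ locally, and $W$ vanishes on an open set. By Carleman's unique continuation theorem \cite{Ca}, $W=0$. Thus $V=0$.

\medskip\noindent
(ii) If $x$ lies on the line, then $w_x(s)$ is odd across a fixed diameter. If $x$ were non-characteristic, Lemma \ref{lemnc} would give a nonzero odd stationary solution, contradicting (i). \qed

\section{Dynamics of one soliton in a sector}\label{secdyn}

From now on, $u$ has data in $C_c^\infty$, is even across the axes, and is odd across $\cB$. Since $|\nabla f(u)|\lesssim(1+u^4)|\nabla u|$, the usual energy estimate propagates $H^2\times H^1$ regularity on compact subsets of $D$. This justifies the integrations by parts below. We proceed in three subsections, devoted to the energy, to the reflected solitons, and to the motion of the center.

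\subsection{The energy in the sector}

Recall that $\Omega=\{|x_2|<x_1\}$. We say that $(x,T_0)$ is a \emph{regular vertex} if $x\in\overline\Omega$, $T_0>0$, and
\[
T(\xi)>T_0-|\xi-x|\quad\mbox{for all }\xi\neq x .
\]
In that case, the closed sections of the backward light cone at times $0\le t<T_0$ lie in $D$.

\emph{From now on, $v$ denotes the function associated with $u1_\Omega$, and $E(s)$ denotes its energy.} Thus $v(s)\in H^1(\HH)$ vanishes outside
\[
\Omega_s=\{y\in B\;:\;x+e^{-s}y\in\Omega\},
\]
and solves \eqref{eqv} in $\Omega_s$. We call the straight parts of $\partial\Omega_s$ the walls.

\begin{lem}[Monotonicity]\label{lemE}
At a regular vertex, $E'(s)\le-2\alpha|v_s|_2^2$.
\end{lem}

\begin{proof}
We work with \eqref{eqw}. A wall has the equation $n\cdot y=k$, where $n$ is the outer Euclidean normal and $k=-e^sn\cdot x\ge0$. It moves outward with speed $k$. Since $w=0$ on the wall, we have there $\nabla w=w_nn$ and $w_s=-kw_n$. Multiply \eqref{eqw} by $w_s\rho$ and integrate over $\Omega_s$. This gives \eqref{defE}, with an additional integral over the walls of $\rho$ times
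\[
\frac k2\left(w_s^2+|\nabla w|^2-(y\cdot\nabla w)^2\right)+w_s\left(w_n-k\,y\cdot\nabla w\right)-kw_s^2=-\frac k2w_n^2\le0 .\qedhere
\]
\end{proof}

We say that $x\in\overline\Omega$ is \emph{admissible} if $(x,T(x))$ is a regular vertex and $E(s)\ge E_0$ for all $s$.

Every $x\in\cR\cap\Omega$ is admissible. Indeed, $T$ is $1$-Lipschitz, so the local inequality defining $\cR$ makes the vertex regular. Also $\Omega_s=B$ for large $s$, so Lemmas \ref{lemnc} and \ref{lemE} give $E(s)\ge E_0$ for all $s$.

The distance to the solitons is measured by
\[
\eta(s)=\inf_{z\in\HH}\|v(s)-Q_z\|+|\omega_0^{-1}v_s(s)|_2 .
\]
When $\eta(s)$ is small, there is a unique soliton $Q=Q_{z(s)}$ closest to $v(s)$ in the $a$-norm. The remainder $r=v-Q$ satisfies $\|r\|\lesssim\eta$ and
\begin{equation}\label{orth}
a(r,\varphi_\tau)=p\la r,Q^{p-1}\varphi_\tau\ra=0\quad\mbox{for all }\tau .
\end{equation}
By the implicit function theorem, $z(s)$ is $C^1$ and $|\dot z|\lesssim|v_s|_2$, where $|\dot z|$ is the hyperbolic speed. All these facts are uniform in $z$, because $\HH$ is homogeneous.

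\begin{lem}[Small dissipation and short-time stability]\label{lemshort}
If $x$ is admissible and $\eta(s')$ is small, then
\[
\int_{s'}^\infty|v_s|_2^2\,ds\lesssim\eta(s')^2,\qquad\mbox{and}\qquad\eta(s)\lesssim\eta(s')\ \mbox{ for }s'\le s\le s'+3 .
\]
\end{lem}

\begin{proof}
Let $\tilde r(s)=v(s)-Q_{z(s')}$. Expanding the energy at this fixed soliton gives
\[
E(s)-E_0=\tfrac12|\omega_0^{-1}v_s|_2^2+\tfrac12a(\tilde r,\tilde r)+O\left(|\tilde r|_2^2+\|\tilde r\|^{p+1}\right).
\]
Thus $E(s')-E_0\lesssim\eta(s')^2$. The first bound follows from Lemma \ref{lemE} and $E\ge E_0$. It implies that $|\tilde r(s)|_2\lesssim\eta(s')$ on $[s',s'+3]$. Since $E(s)\le E(s')$, the expansion then yields
\[
|\omega_0^{-1}v_s|_2^2+\|\tilde r\|^2\lesssim\eta(s')^2+\|\tilde r\|^{p+1}.
\]
The last term is absorbed by continuity in $s$.
\end{proof}

\subsection{The soliton and its reflections}

Let $x\in\overline\Omega$. By symmetry, we assume that $x_2\ge0$. Write
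\[
z=(\cosh\zeta,\ \sinh\zeta\cos\vt,\ \sinh\zeta\sin\vt),
\]
and assume that $\zeta\ge1$ and $|\vt|\le\frac12$. Let $(\tau_\zeta,\tau_\vt)$ be the orthonormal polar frame at $z$. The reflections across $\cB$ generate the maps
\[
\sigma_1(\xi)=(\xi_2,\xi_1),\qquad\sigma_2=-\sigma_1,\qquad\sigma_3=-\mathrm{Id},
\]
to which we attach the signs $\chi_1=\chi_2=-1$ and $\chi_3=1$.

The function $Q=Q_z$ comes from an explicit solution of \eqref{equ}. Composing that solution with $\sigma_j$ and returning to similarity variables gives
\[
Q_j=\kappa_0[\omega,b_j]^{-\beta},\qquad b_j=(z_0+\nu_j,\sigma_j\bz),\qquad\nu_j=e^s\,\bz\cdot(x-\sigma_jx)\ge0 .
\]
We set
\[
J=\sum_{j=1}^3\chi_jQ_j,\qquad U=(Q+J)1_{\Omega_s},\qquad X=\frac{Q_1+Q_2+Q_3}Q .
\]
By construction, $Q+J$ vanishes on the walls.

The force exerted on the soliton by its reflections will be of size
\begin{equation}\label{defeps}
\eps=e^{-2\beta\zeta}\mm(s),\qquad\mm=m_1^{-\beta}+m_2^{-\beta}-(m_1+m_2)^{-\beta}\simeq m_1^{-\beta},
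\end{equation}
where
\[
m_1=1+(x_1-x_2)e^s,\qquad m_2=1+(x_1+x_2)e^s .
\]
The error caused by the motion of the walls will be of size
\[
G=e^{-\zeta/4}g(s),\qquad g=\sum_{j=1,2}(m_j-1)^{1/8}m_j^{-1/4}.
\]
Note that $g\lesssim1$ and $\int_\R g\,ds\lesssim1$, uniformly in $x$, and that $g(s)\to0$ as $s\to\infty$. Finally, put $\mu=\frac{p-1}4$, so that $\mu<\min(1,p-1)$.

\begin{lem}[Estimates on the reflections]\label{lemimg}$ $\\
(i) $Q_j\le Q$ in $\Omega_s$, and $X\ge1$ outside $\Omega_s$.\\
(ii) $\int_\HH Q^2\min(1,X)^2\lesssim\eps$ and $\int_\HH Q^{p+1}X^{1+\mu}\lesssim\eps^{1+\mu}$.\\
(iii) $|\nabla Q_j|+|\partial_zQ_j|\lesssim Q_j$. For fixed $z$, the norms in $L^2(\Omega_s)$ of $\partial_sQ_j$ and of $\cA Q_j-Q_j^p$ are $O(G)$.\\
(iv) For some $c(p)>0$ and all unit vectors $\tau$ at $z$,
\[
p\int_\HH Q^{p-1}\varphi_\tau J=c(p)\,\eps\,(\tau\cdot\tau_\zeta+o(1))\quad\mbox{as }|\vt|+e^{-\zeta}\to0,
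\]
uniformly in $x$ and $s$.
\end{lem}

The proof is given in Appendix \ref{app}. By (i), (ii) and (iii),
\begin{equation}\label{UQ}
|U-Q|+|\nabla(U-Q)|\lesssim Q\min(1,X),\qquad\mbox{hence}\qquad\|U-Q\|\lesssim\eps^{1/2}.
\end{equation}

\subsection{Motion of the center}

Take $z=z(s)$, and let $q=v-U\in H^1_0(\Omega_s)$. Note that $q-r=Q-U$. Set
\[
\Sigma=|v_s|_2^2+\|q\|^2+\eps^{1/2}(|v_s|_2+\|q\|)+G .
\]

\begin{lem}[Two differential estimates]\label{lemdiff}
There exist $\eta_0,c_1>0$ such that the following holds at a regular vertex, on any interval where $\eta+e^{-\zeta}\le\eta_0$ and $|\vt|\le\frac12$. There are functions $I,P_1,P_2$ with $|I|\lesssim|\omega_0^{-1}v_s|_2$ and $|P_i|\lesssim|\omega_0^{-1}v_s|_2+|r|_2$, such that
\begin{gather}
\dot I\le-c\|q\|^2+C\left(|v_s|_2^2+\eps^{1+\mu}+G\right),\label{virial}\\
|\dot\zeta+\dot P_1-c_1\eps|+|\dot\vt\sinh\zeta+\dot P_2|\le o(1)\,\eps+C\Sigma .\label{motion}
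\end{gather}
Here $o(1)\to0$ as $|\vt|+e^{-\zeta}\to0$.
\end{lem}

\begin{proof}
Both estimates come from testing \eqref{eqv} against a function $\Phi(s)\in H^1_0(\Omega_s)$. The walls produce no boundary term, so
\begin{equation}\label{weak}
\frac d{ds}\la\omega_0^{-2}v_s,\Phi\ra=\la\omega_0^{-2}v_s,\Phi_s\ra-\la v_s,(2\alpha-\cT)\Phi\ra-\big(a(v,\Phi)-\la f(v),\Phi\ra\big).
\end{equation}

{\bf Step 1: Expansion of the last term.}
Define $n(h)=Q^{p-2}h^2$ where $|h|\le Q$, and $n(h)=|h|^p$ elsewhere. Then
\[
|f(Q+h)-Q^p-pQ^{p-1}h|\lesssim n(h),\qquad n(h+h')\lesssim n(h)+n(h').
\]
In $\Omega_s$ we have $v=Q+J+q$ and $X\le3$, so that $n(J)+Q_j^p\lesssim Q^pX^{1+\mu}$. It follows that
\begin{equation}\label{expand}
a(v,\Phi)-\la f(v),\Phi\ra=a_z(q,\Phi)-p\la Q^{p-1}J,\Phi\ra+\la S,\Phi\ra,
\end{equation}
where, in $\Omega_s$,
\[
|S|\lesssim Q^pX^{1+\mu}+n(q)+\sum_j|\cA Q_j-Q_j^p| .
\]
Since $Q$ is bounded, $Qn(q)\lesssim q^2+|q|^{p+1}$ and $|q|n(q)\lesssim|q|^{2+\mu}+|q|^{p+1}$. Hence
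\begin{equation}\label{nl}
\int Qn(q)\lesssim\|q\|^2,\qquad\int|q|n(q)\lesssim\|q\|^{2+\mu}.
\end{equation}
By Lemma \ref{lemimg}(iii), the total time derivative of $U$ satisfies
\[
|U_s|_2\lesssim|\dot z|+G\lesssim|v_s|_2+G .
\]
The same bound therefore holds for $q_s$.

\medskip

{\bf Step 2: Proof of \eqref{virial}.}
Take $\Phi=q-2\lambda U$, with $\lambda=\la q,Q^p\ra/A$, and let $I=\la\omega_0^{-2}v_s,\Phi\ra$. Then $\|\Phi\|\lesssim\|q\|$ and $|\Phi_s|_2\lesssim|v_s|_2+G$.

By \eqref{orth}, \eqref{UQ}, Lemma \ref{lemimg}(ii) and H\"older's inequality,
\[
|a(q,\varphi_\tau)|=p\,|\la Q-U,Q^{p-1}\varphi_\tau\ra|\lesssim\int Q^{p+1}X\lesssim\eps .
\]
So \eqref{coer} and \eqref{UQ} give
\[
a_z(q,\Phi)\ge(c-C\eps^{1/2})\|q\|^2-C\eps^2 .
\]
Next, $\int_{\Omega_s}Q^{2p}X^2\lesssim\int Q^{p+1}X^{1+\mu}\lesssim\eps^{1+\mu}$. With \eqref{nl}, this shows that the last two terms of \eqref{expand} are
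\[
O\left(\|q\|(\eps^{(1+\mu)/2}+G)+\|q\|^{2+\mu}\right).
\]
The first two terms on the right of \eqref{weak} are $O(|v_s|_2(|v_s|_2+G+\|q\|))$. Young's inequality now gives \eqref{virial}.

\medskip

{\bf Step 3: Proof of \eqref{motion}.}
Take $\Phi=\psi_\tau U$, with $\tau=\tau_\zeta$ or $\tau=\tau_\vt$. The polar frame has bounded derivatives for $\zeta\ge1$. Hence
\[
|\Phi|\lesssim Q,\quad|\Phi-\varphi_\tau|\lesssim Q\min(1,X),\quad\|\Phi-\varphi_\tau\|\lesssim\eps^{1/2},\quad|\Phi_s|_2\lesssim|v_s|_2+G .
\]
We have $a_z(q,\varphi_\tau)=0$ and $X\min(1,X)\le X^{1+\mu}$. So \eqref{expand} and \eqref{nl} give
\[
a(v,\Phi)-\la f(v),\Phi\ra=-p\int_\HH Q^{p-1}\varphi_\tau J+O(\Sigma+\eps^{1+\mu}).
\]
Put $\tilde\varphi=(2\alpha-\cT)\varphi_\tau$, which satisfies $|\tilde\varphi|+|\partial_z\tilde\varphi|\lesssim Q$. Since $v=Q+r$ and $|r|_2\lesssim\|q\|+\eps^{1/2}$,
\[
\la v_s,(2\alpha-\cT)\Phi\ra=\la v_s,\tilde\varphi\ra+O(\Sigma)=\frac d{ds}\la r,\tilde\varphi\ra+\la Q_s,\tilde\varphi\ra+O(\Sigma).
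\]
The operator $\cT$ is skew-symmetric and commutes with the reflection across the geodesic through $\mathbf o$ and $z$. Under this reflection, $\varphi_{\tau_\zeta}$ is even and $\varphi_{\tau_\vt}$ is odd. Therefore
\[
\la Q_s,\tilde\varphi\ra=c_2\,\dot z\cdot\tau,\qquad c_2=2\alpha|\varphi_\tau|_2^2,
\]
and $c_2$ depends only on $p$. Thus \eqref{weak} becomes
\[
c_2\,\dot z\cdot\tau+\frac d{ds}\Big(\la\omega_0^{-2}v_s,\Phi\ra+\la r,\tilde\varphi\ra\Big)=p\int_\HH Q^{p-1}\varphi_\tau J+O(\Sigma+\eps^{1+\mu}).
\]
Divide by $c_2$ and apply Lemma \ref{lemimg}(iv). This gives \eqref{motion} with $c_1=c(p)/c_2$.
\end{proof}

We now integrate these estimates.

\begin{prop}[Global motion of the soliton]\label{propdyn}
For every $\theta>0$ there exists $\delta_1>0$ with the following property. Let $x$ be admissible, and assume that at some time $s_1$,
\[
\eta(s_1)+e^{-\zeta(s_1)}+|\vt(s_1)|\le\delta_1 .
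\]
Define $\zeta^\sharp$ by
\[
e^{2\beta\zeta^\sharp(s)}=e^{2\beta\zeta(s_1)}+2\beta c_1\int_{s_1}^s\mm .
\]
Then, for all $s\ge s_1$,
\[
\eta(s)\le\theta,\qquad|\zeta(s)-\zeta^\sharp(s)|\le\theta,\qquad|\vt(s)-\vt(s_1)|\le\theta e^{-\zeta(s_1)} .
\]
Moreover, $\eta(s)+\eps(s)\to0$ as $s\to\infty$. If $x\in\Omega$, then $z(s)$ converges.
\end{prop}

\begin{proof}
In this proof, $o(1)$ refers to $\delta_1\to0$ and is uniform in all other quantities. We work on the maximal interval $[s_1,s^*)$ on which
\[
\eta<\eta_0/2,\qquad\zeta>\zeta(s_1)-1,\qquad|\vt|<2\delta_1 .
\]
On this interval, $\eps+G=o(1)$ and $\int G=o(1)$. By Lemma \ref{lemshort}, $\int_{s_1}^\infty|v_s|_2^2=o(1)$.

\medskip

{\bf Step 1: The remainder.}
For $s\le s_1+3$, Lemma \ref{lemshort} gives $\eta(s)=o(1)$. For larger $s$, let $Y(s)^2=\int_{s-3}^s|v_s|_2^2$. Choose $t_1\in[s-3,s-2]$ and $t_2\in[s-1,s]$ at which $|v_s|_2\le Y(s)$. Integrating \eqref{virial} over $[t_1,t_2]$ gives
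\[
\int_{t_1}^{t_2}\left(\|q\|^2+|v_s|_2^2\right)\lesssim Y(s)+\sup_{[s-3,s]}(\eps+G).
\]
We have $\eta^2\lesssim\|q\|^2+|v_s|_2^2+\eps$, so $\eta^2$ obeys the same bound at some time in $[t_1,t_2]$. Starting Lemma \ref{lemshort} from that time, we obtain
\begin{equation}\label{etabd}
\eta(s)^2\lesssim Y(s)+\sup_{[s-3,s]}(\eps+G).
\end{equation}
Hence $\eta=o(1)$ on $[s_1,s^*)$, and so $I$, $P_1$ and $P_2$ are $o(1)$.

\medskip

{\bf Step 2: The radial motion.}
Let $s_1\le t<t'<s^*$. By \eqref{virial}, $\int_t^{t'}\|q\|^2\le o(1)(1+\int_t^{t'}\eps)$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{intS}
\int_t^{t'}\Sigma\le o(1)\Big(1+\int_t^{t'}\eps\Big).
\end{equation}
By \eqref{motion}, there is $\theta'=o(1)$ such that, for all such $t$ and $t'$,
\[
\Big|\zeta(t')-\zeta(t)-c_1\int_t^{t'}e^{-2\beta\zeta}\mm\Big|\le\theta'\Big(1+c_1\int_t^{t'}e^{-2\beta\zeta}\mm\Big).
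\]
Recall that $\dot\zeta^\sharp=c_1e^{-2\beta\zeta^\sharp}\mm$ and $2\beta>1$. Where $\zeta\ge\zeta^\sharp+2\theta'$, we have $(1+\theta')e^{-2\beta\zeta}\le e^{-2\beta\zeta^\sharp}$. Where $\zeta\le\zeta^\sharp-2\theta'$, we have $(1-\theta')e^{-2\beta\zeta}\ge e^{-2\beta\zeta^\sharp}$. So $|\zeta-\zeta^\sharp|$ grows by at most $\theta'$ on any interval where it is at least $2\theta'$. Since it vanishes at $s_1$, we get $|\zeta-\zeta^\sharp|\le3\theta'$. In particular, $\eps\simeq\dot\zeta^\sharp$.

\medskip

{\bf Step 3: The angular motion.}
We have $|P_2\dot\zeta|\lesssim\Sigma$, so \eqref{motion} gives
\[
\Big|\frac d{ds}\Big(\vt+\frac{P_2}{\sinh\zeta}\Big)\Big|\lesssim e^{-\zeta^\sharp}\big(o(1)\eps+\Sigma\big).
\]
For an integer $k\ge0$, consider the time interval on which $\zeta^\sharp-\zeta(s_1)\in[k,k+1]$. On it, $\int\eps\lesssim1$. By \eqref{intS}, the integral of the right-hand side over this interval is $o(1)e^{-\zeta(s_1)-k}$. Summing over $k$, we get $|\vt-\vt(s_1)|=o(1)e^{-\zeta(s_1)}$.

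\medskip

{\bf Step 4: Conclusion.}
Steps 1 to 3 strictly improve the three conditions defining $s^*$. So $s^*=\infty$, and the stated bounds hold.

If $x\in\Omega$, then $\mm$ decays exponentially. Otherwise $\mm\simeq1$ and $\zeta\to\infty$. In both cases $\eps+G\to0$. Since $Y(s)\to0$, \eqref{etabd} gives $\eta(s)\to0$. If $x\in\Omega$, then $\eps$ is integrable, and so is $\Sigma$ by \eqref{intS}. As $P_i\to0$, Step 3 and \eqref{motion} show that $\vt$ and $\zeta$ converge.
\end{proof}

\section{Construction of the solution and geometry of its blow-up surface}\label{secgeo}

We first choose the data, so that Proposition \ref{propdyn} applies from the initial time. We then show that the faces of the pyramid are non-characteristic. Finally, we compute the asymptotics.

\subsection{The initial data}

Let $\zeta_*$ be large. Put $d_*=\tanh\zeta_*$ and $z_*=(\cosh\zeta_*,\sinh\zeta_*,0)$, and define
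\[
R=1+\tfrac78(1-d_*)<\frac1{d_*},\qquad T_1=1+\tfrac34(1-d_*),\qquad K=\{(x,t):t>0,\ t+|x|\le R\}.
\]
Consider the explicit solution
\[
u_*(\xi,t)=\kappa_0(1-d_*^2)^{\beta/2}(1-t-d_*\xi_1)^{-\beta}.
\]
Take the Cauchy data at $t=0$ of $u_*+\sum_j\chi_ju_*\circ\sigma_j$. Multiply them by a smooth radial cut-off, equal to $1$ on $\{|\xi|\le R\}$ and supported in $\{|\xi|<1/d_*\}$. Let $u$ be the solution of \eqref{equ} with these data. It has the required symmetries, and therefore so does $T$.

\begin{lem}[The initial time]\label{leminit}$ $\\
(i) If $x$ is admissible, $(x,T(x))\in K$ and $s_0=-\log T(x)$, then
\[
\eta(s_0)+\dist(z(s_0),z_*)\to0\quad\mbox{as }\zeta_*\to\infty,
\]
uniformly in $x$.\\
(ii) If $\zeta_*$ is large enough, then $T(0)\le T_1$. In particular, $u$ blows up.
\end{lem}

\begin{proof}
In this proof, $z=z_*$, and $o(1)$ refers to $\zeta_*\to\infty$. Take a vertex $(x,T_0)\in K$ with $x\in\overline\Omega$ and $x_2\ge0$, and let $s_0=-\log T_0$. In similarity variables, $u_*$ becomes
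\[
v_*=\kappa_0[\omega,b]^{-\beta},\qquad b=z+\nu\mathbf o,\qquad\nu=e^s\big(z_0(1-T_0)-z_1x_1\big).
\]
Its reflections are obtained by replacing $b$ with $b_j+\nu\mathbf o$. At $s=s_0$,
\[
z_0+\nu-z_1=z_0\,\frac{1-d_*(x_1+T_0)}{T_0}\ge z_0\,\frac{1-d_*R}R\ge\frac{z_0-z_1}{16}.
\]
Since $[\omega,z]$ and $[\omega,b_j]$ are at least $(z_0-z_1)\omega_0$, it follows that
\[
[\omega,b]\ge\tfrac1{16}[\omega,z],\qquad[\omega,b_j+\nu\mathbf o]\ge\tfrac1{16}[\omega,b_j].
\]
Hence $v_*$ and its reflections, together with their first derivatives in $\omega$ and $s$, are $O(Q)$ and $O(Q_j)$ respectively. By Lemma \ref{lemimg}(i) and (ii), at $s=s_0$,
\[
\|v-v_*\|+|(v-v_*)_s|_2\lesssim\eps^{1/2}=o(1).
\]

Now $v_*=\lambda Q_{z'}$, where $z'=b/[b,b]^{1/2}$ and
\[
\lambda^{-(p-1)}=[b,b]=1+2\nu z_0+\nu^2\ge16^{-2}.
\]
A direct computation gives $|\omega_0^{-1}\partial_sv_*|_2^2=C\lambda^2\nu^2/[b,b]$. This is $o(1)$ in each of the three possible cases:\\
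- if $\nu\le0$, then $|\nu|\le z_0-z_1\le1/z_0$;\\
- if $0\le\nu\le1$, then $\nu^2/[b,b]\le1/z_0$;\\
- if $\nu\ge1$, then $\nu^2\le[b,b]$ and $\lambda\le z_0^{-\beta/2}$.\\
Consequently,
\begin{equation}\label{Einit}
E(s_0)=A\Big(\frac{\lambda^2}2-\frac{\lambda^{p+1}}{p+1}\Big)+o(1).
\end{equation}

(i) The main term of \eqref{Einit} has a strict maximum at $\lambda=1$, where it equals $E_0$. So $E(s_0)\ge E_0$ forces $\lambda=1+o(1)$. Then $\nu z_0=o(1)$ and $[z',z]=1+o(1)$, which proves (i).

(ii) At the vertex $(0,T_1)$, we have $\nu z_0=-\frac38+o(1)$, so $\lambda^{p-1}=4+o(1)$. As $p<5$, \eqref{Einit} gives $E(s_0)<0$. Suppose that $T(0)>T_1$. Then this vertex is regular and lies in $D$, so $E(s)\to0$ as $s\to\infty$. This contradicts Lemma \ref{lemE}.
\end{proof}

We now fix $\zeta_*$ so large that (ii) holds and that, in the situation of (i), Proposition \ref{propdyn} applies from $s_1=s_0$, with $\theta=\frac1{100}$ and $\delta_1\le\frac1{100}$. In particular, $|\vt(s)|\le\frac1{10}$ for all $s$. Set $\delta=(1-d_*)/32$. Then
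\begin{equation}\label{inK}
T(x)+|x|\le T_1+2\delta<R\qquad\mbox{for }|x|<\delta .
\end{equation}

\begin{cor}[The gradient at non-characteristic points]\label{corgrad}
Let $x\in\cR\cap\Omega$ with $(x,T(x))\in K$. Then $T$ is $C^1$ near $x$, $(w_x,\partial_sw_x)\to(\kappa(\nabla T(x)),0)$ in $\cH$, and
\begin{equation}\label{gradT}
-\nabla T(x)=\tanh\zeta_\infty\,(\cos\vt_\infty,\sin\vt_\infty),
\end{equation}
where $(\zeta_\infty,\vt_\infty)$ is the limit of $(\zeta(s),\vt(s))$. Moreover,
\[
|\vt_\infty|\le\tfrac1{10},\qquad|\nabla T(x)|\le k_*(x_1-|x_2|),
\]
for some nonincreasing function $k_*:(0,\infty)\to(0,1)$.
\end{cor}

\begin{proof}
The point $x$ is admissible, and $\Omega_s=B$ for large $s$. So Proposition \ref{propdyn} gives the convergence to a soliton, and (R3) gives the regularity and \eqref{gradT}. Since $s_0\ge-\log R\ge-1$, we also have
\[
e^{2\beta\zeta_\infty}\lesssim e^{2\beta\zeta_*}+\int_{-1}^\infty\big(1+(x_1-|x_2|)e^s\big)^{-\beta}ds ,
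\]
which provides $k_*$.
\end{proof}

\subsection{The faces are non-characteristic}

\begin{prop}\label{propfaces}
Every point of $\Omega\cap B(0,\delta)$ is non-characteristic. Every point of $\overline\Omega\cap B(0,\delta)$ is admissible.
\end{prop}

\begin{proof}
{\bf Step 1: Touching the surface with a cone.}
Let $x\in\Omega\cap B(0,\delta)$. By \eqref{inK}, we can choose $k<1$ such that
\[
k>k_*(x_1-|x_2|)\qquad\mbox{and}\qquad T(x)/k+|x|\le R .
\]
Let $x^*$ minimize $\xi\mapsto T(\xi)+k|\xi-x|$ over $\R^2$. A minimizer exists because $T\ge0$. Then $T(\xi)\ge T(x^*)-k|\xi-x^*|$ for all $\xi$, so $x^*\in\cR$. Also $T(x^*)+k|x^*-x|\le T(x)$, so $(x^*,T(x^*))\in K$.

By Theorem \ref{thodd}, $x^*\notin\cB$. If a bisectrix separated $x^*$ from $x$, the reflection of $x^*$ across it would be closer to $x$ and would have the same blow-up time, contradicting minimality. Hence $x^*\in\Omega$, and Corollary \ref{corgrad} applies at $x^*$.

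Suppose that $x^*\ne x$. Minimality gives
\[
-\nabla T(x^*)=k\,\frac{x^*-x}{|x^*-x|}.
\]
By \eqref{gradT}, $x^*-x\in\Omega$, so that $x_1^*-|x_2^*|\ge x_1-|x_2|$. Therefore
\[
k=|\nabla T(x^*)|\le k_*(x_1-|x_2|),
\]
a contradiction. Thus $x=x^*\in\cR$, and $x$ is admissible.

\medskip

{\bf Step 2: Passing to the edges.}
By Step 1 and symmetry, $T$ is $C^1$ with $|\nabla T|<1$ in $B(0,\delta)\setminus\cB$. A segment of $\cB\cap B(0,\delta)$ is a limit of parallel segments contained in one sector. By \eqref{gradT}, the slope of $T$ along it is at most $\cos(\frac\pi4-\frac1{10})<1$. So there is no segment in $B(0,\delta)$ along which $T$ has slope identically $-1$.

Let $x\in\partial\Omega\cap B(0,\delta)$. If $T(\xi)=T(x)-|\xi-x|$ for some $\xi\ne x$, then $T$, being $1$-Lipschitz, has slope $-1$ on all of $[x,\xi]$. This is impossible, so $(x,T(x))$ is a regular vertex.

The closed sections of its cone are then compact subsets of $D$. Hence, for fixed $s>-\log T(x)$, the pair $(v,v_s)$ depends continuously on the base point at $x$, in the energy norm. Approaching $x$ from inside $\Omega$, we obtain $E(s)\ge E_0$.
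\end{proof}

\subsection{Proof of Theorem \ref{thmain}}

Set $\bar c=(2-2^{-\beta})c_1$. By Proposition \ref{propfaces}, \eqref{inK} and Lemma \ref{leminit}, Proposition \ref{propdyn} applies at every point of $\overline\Omega\cap B(0,\delta)$.

\medskip

{\bf Proof of (A).} This follows from Theorem \ref{thodd}, Proposition \ref{propfaces} and symmetry.

\medskip

{\bf Proof of (C).} Item (ii) is contained in Corollary \ref{corgrad}. In the other two cases we use that $\|q\|+|\omega_0^{-1}v_s|_2\lesssim\eta+\eps^{1/2}\to0$.

If $x=0$, then $\vt\equiv0$ by symmetry, $\mm\equiv2-2^{-\beta}$, and $\zeta\to\infty$. So Proposition \ref{propdyn} applies from a large time $s_1$, with $\theta$ as small as we wish. This gives $\zeta-\bar\zeta\to0$. Here $\nu_j=0$, so $Q+J$ is the sum of four solitons with alternating signs, and it has the same symmetries as $w_0$. The convergence in $\Omega_s$ therefore extends to $B$. Replacing $\zeta$ by $\bar\zeta$ changes each soliton by $O(|\zeta-\bar\zeta|)$ in $\cH$. This proves (i).

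If $x_1=x_2>0$, then $\Omega_s$ is the half-disc $\{y_2<y_1\}$ for large $s$, and $\nu_1=0$. By Lemma \ref{lemimg}, $Q_2$ and $Q_3$ tend to $0$ in $H^1(\Omega_s)$. So $v-(Q-Q_1)\to0$ in $H^1(\Omega_s)$, and oddness gives (iii) with $d=-\bz/z_0$. Since $\mm\simeq1$, we have $1-|d|\simeq e^{-2\zeta}\simeq s^{-\gamma}$ for large $s$.

\medskip

{\bf Proof of (B).} The symmetry and the regularity of $T$ are already known. Let $x\to0$ with $0\le x_2<x_1$.

\medskip

{\it - The slope.} Given $\theta>0$, choose $s_1$ such that the hypothesis of Proposition \ref{propdyn} holds at the origin with $\delta_1/2$ in place of $\delta_1$. By continuity, it holds at the same time $s_1$ for all small $x$, and $\zeta(s_1)$ stays bounded as $x\to0$.

Let $l'=|\log(x_1+x_2)|=l+O(1)$. By \eqref{defeps},
\[
\mm(s)=\begin{cases}
2-2^{-\beta}+O(e^{s-l'})&\mbox{if }s\le l',\\
1+O(e^{-\beta(s-l')}+e^{s-L})&\mbox{if }l'\le s\le L,\\
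O(e^{-\beta(s-L)})&\mbox{if }s\ge L .
\end{cases}
\]
Hence $c_1\int_{s_1}^\infty\mm=\bar c\,\Lambda+O(1+|s_1|)$. Since $\theta$ is arbitrary, Proposition \ref{propdyn} gives, as $x\to0$,
\begin{equation}\label{asym}
e^{2\beta\zeta_\infty}\sim2\beta\bar c\,\Lambda,\qquad e^{2\beta\zeta(l/2)}\sim\beta\bar c\,l,\qquad\eta(l/2)\to0 .
\end{equation}
As $1-|\nabla T(x)|\sim2e^{-2\zeta_\infty}$, this proves \eqref{expslope}.

\medskip

{\it - The direction.} We work at time $s=l/2$, with $z=z(l/2)$. Since $u$ is even in $\xi_2$,
\[
w_x(y,s)=w_x(\Theta y,s),\qquad\Theta y=(y_1,\,-y_2-2x_2e^s).
\]
Let $B_z$ be the hyperbolic unit ball centered at $z$, and let $\hat z=(z_0,z_1,-z_2)$. On $B_z$ we have $1-|y|^2\simeq l^{-\gamma}$ by \eqref{asym}, whereas $x_2e^s\le e^{-l/2}$. So $B_z$ and $\Theta B_z$ lie in $\Omega_s$. On $B_z$, the map $\Theta$ preserves $\omega_0$ and $d\omega$ up to factors $1+o(1)$, and $Q_z\circ\Theta=(1+o(1))Q_{\hat z}$. It follows that
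\[
\|Q_z-Q_{\hat z}\|_{L^2(B_z)}\lesssim\eta(l/2)+o(1)\to0 .
\]
Hence $1+2z_2^2=[z,\hat z]\to1$, which means that $\vt(l/2)=o(e^{-\zeta(l/2)})$. We can now apply Proposition \ref{propdyn} from time $l/2$, with $\theta$ arbitrarily small. This gives
\[
\vt_\infty=o(e^{-\zeta(l/2)})=o(l^{-\gamma/2}).
\]
Together with \eqref{gradT}, \eqref{expslope} and $\Lambda\ge l$, this proves \eqref{expgrad}.

\medskip

{\it - The blow-up time.} Write
\[
T(x)-T(0)=\int_0^{x_1}\partial_1T(t,0)\,dt+\int_0^{x_2}\partial_2T(x_1,t)\,dt .
\]
On the axis, $\Lambda=l$, and $\int_0^{x_1}|\log t|^{-\gamma}dt\sim x_1l^{-\gamma}$. So \eqref{expT} follows from \eqref{expgrad}. Theorem \ref{thmain} is proved. \qed

\appendix

\section{Estimates on the reflected solitons}\label{app}

We prove Lemma \ref{lemimg}. Let $M_j=[z,b_j]$ and $m_3=m_1+m_2$. We have
\begin{gather*}
\nu_1=(z_1-z_2)(m_1-1),\qquad\nu_2=(z_1+z_2)(m_2-1),\qquad\nu_3=\nu_1+\nu_2,\\
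M_1=1+(z_1-z_2)^2+z_0\nu_1,\qquad M_2=1+(z_1+z_2)^2+z_0\nu_2,\qquad M_3=M_1+M_2-1 .
\end{gather*}
Hence
\begin{equation}\label{Mj}
M_j\simeq e^{2\zeta}m_j,\qquad M_j=\tfrac14e^{2\zeta}m_j\big(1+O(|\vt|+e^{-\zeta})\big),\qquad M_j^{-\beta}\lesssim\eps .
\end{equation}

\noindent(i) With $\xi=x+e^{-s}y$, we have
\[
[\omega,b_j]-[\omega,z]=\omega_0e^s\,\bz\cdot(\xi-\sigma_j\xi).
\]
Since $\bz\in\Omega$, this is nonnegative for every $j$ if $\xi\in\Omega$. If $\xi\notin\Omega$, it is nonpositive for $j=1$ or for $j=2$.

\medskip\noindent
(ii) Move $z$ to $\mathbf o$ by an isometry, and let $y$ be the coordinate in the new frame. Then $b_j=M_j(1,-n_j)$ with $|n_j|<1$, and
\[
\frac{Q_j}Q=M_j^{-\beta}(1+n_j\cdot y)^{-\beta},\qquad Q^2d\omega=\kappa_0^2(1-|y|^2)^{\beta-3/2}dy,\qquad Q^{p+1}d\omega=\kappa_0^{p+1}\rho\,dy .
\]
Rotate so that $n_j=|n_j|e_1$, and put $t=1+y_1$. Then $1+n_j\cdot y\ge t/2$. Integrating in $y_2$ gives
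\begin{align}
\int\min(Q,Q_j)^2&\lesssim\int_0^2\min\big(1,(M_jt)^{-\beta}\big)^2\big(t(2-t)\big)^{\beta-1}dt\lesssim M_j^{-\beta},\label{minQ}\\
\int Q^{p+1}(Q_j/Q)^{1+\mu}&\lesssim M_j^{-\beta(1+\mu)}\int_0^2t^{-\beta\mu}dt\lesssim M_j^{-\beta(1+\mu)},\nonumber
\end{align}
where we used $\beta\mu=\frac12$. Item (ii) follows from \eqref{Mj}.

\medskip\noindent
(iii) The bound on $\nabla Q_j$ follows from $|\nabla[\omega,b_j]|\le[\omega,b_j]$.

For the derivative in $z$, note that $b_j$ is linear in $z$. Let $\tau=(\tau_0,\boldsymbol\tau)$ be a unit tangent vector at $z$. The vectors $z\pm\tau$ are future null, so
\[
|[\omega,(\tau_0,\sigma_j\boldsymbol\tau)]|\le[\omega,(z_0,\sigma_j\bz)].
\]
Also $|\boldsymbol\tau|\le z_0\simeq z_1\pm z_2$, so $e^s|\boldsymbol\tau\cdot(x-\sigma_jx)|\lesssim\nu_j$. Hence $|\partial_zQ_j|\lesssim Q_j$.

Next, $\partial_sQ_j=-\beta\nu_j\omega_0Q_j/[\omega,b_j]$. By \eqref{Ab},
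\[
\cA Q_j-Q_j^p=\beta(\beta+1)\frac{2\nu_jz_0+\nu_j^2}{[\omega,b_j]^2}\,Q_j .
\]
We have $[\omega,b_j]\ge(\nu_j+\frac1{2z_0})\omega_0$ and $[\omega,b_j]^2\ge[b_j,b_j]=1+2\nu_jz_0+\nu_j^2$. So both functions are $O(\lambda_jQ_j)$, where $\lambda_j=\min(1,\nu_jz_0)$. By (i) and \eqref{minQ}, their norms in $L^2(\Omega_s)$ are $O(\lambda_jM_j^{-\beta/2})$. For $j=1,2$, since $\beta>\frac12$,
\[
\lambda_jM_j^{-\beta/2}\lesssim\big(e^{2\zeta}(m_j-1)\big)^{1/8}\big(e^{2\zeta}m_j\big)^{-1/4}\le G .
\]
The case $j=3$ follows from $\lambda_3\le\lambda_1+\lambda_2$ and $M_3\ge\max(M_1,M_2)$.

\medskip\noindent
(iv) In the frame used in (ii), $\psi_\tau=\beta\,\tau\cdot y$. Thus
\[
\int Q^{p-1}\varphi_\tau Q_j=\beta\kappa_0^{p+1}M_j^{-\beta}\int_B\frac{\tau\cdot y}{(1+n_j\cdot y)^\beta}\,\rho\,dy .
\]
After a rotation, dominated convergence shows that the last integral is a continuous function of $n_j$ in the closed unit disc. When $|n_j|=1$, it equals $-c\,\tau\cdot n_j$, where
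\[
c=-\int_By_1(1+y_1)^{-\beta}\rho\,dy>0 .
\]
As a tangent vector at $z$, $n_j$ is $z-b_j/M_j$. Its radial component is its time component divided by $\sinh\zeta$. Since $\nu_jz_0\le M_j$, this gives
\[
n_j\cdot\tau_\zeta=\frac{z_0-(z_0+\nu_j)/M_j}{\sinh\zeta}=1+O(e^{-2\zeta}).
\]
As $|n_j|<1$, we get $n_j=\tau_\zeta+O(e^{-\zeta})$. Finally, by \eqref{Mj},
\[
-\sum_j\chi_jM_j^{-\beta}=4^\beta\eps\,(1+o(1)).
\]
Summing over $j$ proves (iv). \qed

\end{document}
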